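\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\Kb}{\overline{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{section}

\begin{document}

\title[Integral points on base spaces of smooth families]{Integral points over function fields on base spaces of smooth families}
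\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study varieties over the function field of a complex curve that carry a smooth family of projective manifolds with good minimal models. When integral points are dense, we show that the birational moduli space of the family descends to the constant field and that almost all integral points have constant moduli. As a consequence we prove the geometric Lang--Vojta conjecture for every variety of log-general type carrying such a family whose variation is maximal, or one less than maximal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Lang \cite{Lan86} and Vojta \cite{Voj87} conjectured that integral points on varieties of log-general type are not Zariski dense. Over a function field one has to allow for constant points of constant varieties, and the geometric form of the conjecture says that these are the only exception. For curves this is due to Manin \cite{Man63} and Grauert \cite{Gra65}, and Parshin \cite{Par68} found a proof that uses a smooth family over the given curve. In this paper we prove the conjecture for base spaces of smooth families in any dimension.

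Throughout, $B$ is a smooth projective complex curve and $K=\bC(B)$. Varieties are geometrically integral and quasi-projective. A subset $\Sigma\subseteq V(K)$ is \emph{integral} if it is contained in $\cV(B^\circ)$ for some model $\cV\to B^\circ$ of $V$ over a non-empty open subset of $B$. If $V$ is projective, then $V(K)$ itself is integral. We call $\Xi\subseteq W(K)$ \emph{essentially constant} if there are a complex variety $W_0$ and a birational map $W\dashrightarrow W_0\times_{\bC}K$ sending every point of $\Xi$ outside some proper closed subset into $W_0(\bC)$. A \emph{smooth family} is a smooth projective morphism with connected fibers.

\begin{theorem}[geometric Lang--Vojta conjecture for base spaces]\label{thm:LV}
Let $V$ be a smooth $K$-variety of log-general type. Assume that there is a smooth family $f:U\to V$ of varieties with good minimal models such that $\Var(f)\geq\dim V-1$. Then every Zariski dense integral subset of $V(K)$ is essentially constant. In particular, there is no such subset unless $V$ is birational to a constant variety.
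\end{theorem}

When $\Var(f)=\dim V$, the variety $V$ is automatically of log-general type \cite{PS17}, \cite{CP19}. In dimension two the theorem covers every surface of log-general type that carries a birationally non-isotrivial family of this kind. No Torelli theorem is assumed for $f$, and nothing is assumed about the fundamental group of $V$. For arbitrary varieties of log-general type the conjecture is not settled here.

Let us recall the meaning of $\Var(f)$. By \cite[Thm.~7.2]{Kaw85} there is a unique smallest algebraically closed field $L$, with $\Kb\subseteq L\subseteq\overline{K(V)}$, over which the geometric generic fiber of $f$ is defined up to birational equivalence. Its transcendence degree over $\Kb$ is $\Var(f)$. By uniqueness $L$ is stable under the absolute Galois group of $K(V)$, so it is the algebraic closure of $L\cap K(V)$. Choosing a projective model $W$ of the latter field we obtain a dominant rational map
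\[
\mu:V\dashrightarrow W,\qquad \dim W=\Var(f),
\]
which we call the \emph{moduli quotient} of $f$. Images under rational maps are always taken over the domain of definition.

For families of arbitrary variation we have the following.

\begin{theorem}[constancy of moduli]\label{thm:moduli}
Let $f:U\to V$ be a smooth family of varieties with good minimal models over a smooth $K$-variety, with moduli quotient $\mu:V\dashrightarrow W$. If $\Sigma\subseteq V(K)$ is integral and Zariski dense, then $\mu(\Sigma)$ is essentially constant.
\end{theorem}

This has two consequences. The first describes all integral points. Its hypothesis holds, for instance, for canonically polarized families with quasi-finite moduli map.

\begin{corollary}\label{cor:strong}
In Theorem~\ref{thm:moduli}, assume that $f$ has maximal variation over every subvariety of $V$. For every integral set $\Sigma\subseteq V(K)$ there are finitely many complex varieties $Z_i$ and rational maps $\rho_i:Z_i\times_{\bC}K\dashrightarrow V$, birational onto their images, such that $\Sigma\subseteq\bigcup\rho_i(Z_i(\bC))$. Thus $\Sigma$ is finite if no positive-dimensional subvariety of $V$ is birationally constant.
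\end{corollary}

The second is a Diophantine counterpart of Campana's isotriviality conjecture.

\begin{corollary}\label{cor:jets}
Let $\cV\to B^\circ$ be a smooth model of $V$ with connected fibers, and let $b\in B^\circ$. Assume that the $1$-jets at $b$ of elements of $\cV(B^\circ)$ are Zariski dense among all $1$-jets of local sections at $b$. Then every smooth family over $V$ of varieties with good minimal models has variation zero.
\end{corollary}

The proofs rest on a height inequality and a descent theorem. For the first, fix a model $\cV$ of $V$. Given $P\in V(\Kb)$, let $C_P$ be the smooth projective curve with function field $K(P)$, and let $C_P^\circ$ be the largest open subset on which $P$ defines a morphism to $\cV$. Writing $e$ for the topological Euler characteristic, set
\[
\chi_V(P):=-e(C_P^\circ)/[K(P):K].
\]
Up to a bounded function, $\chi_V$ does not depend on the model, and it is the sum of Vojta's discriminant and the truncated counting function of the boundary. It is bounded on integral sets.

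\begin{theorem}[height inequality]\label{thm:height}
Let $f$ and $\mu$ be as in Theorem~\ref{thm:moduli}, and let $h_W$ be an ample height on $W$. There are $c>0$ and a proper closed subset $Z\subset V$ such that
\[
h_W(\mu(P))\leq c\,\chi_V(P)+O(1)\qquad\text{for all }P\in(V\setminus Z)(\Kb).
\]
\end{theorem}

For the second we use a variant of Campana's fibrations of general type \cite{Cam04}.

\begin{definition}\label{def:gt}
Let $\mu:V\dashrightarrow W$ be a dominant rational map of $K$-varieties, with $V$ smooth and $\dim W=v$. We say that $\mu$ is \emph{of general type} if, after a finite extension of $K$, there are a smooth projective birational model $\overline W$ of $W$ and a $\mathbb Q$-divisor $\Delta$ on it, with coefficients in $[0,1]$ and simple normal crossing (snc) support, such that $K_{\overline W}+\Delta$ is big and
\[
\mu^*H^0\big(\overline W,m(K_{\overline W}+\Delta)\big)\subseteq H^0\big(V,(\Omega^v_{V/K})^{\otimes m}\big)
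\]
for all sufficiently divisible $m$.
\end{definition}

\begin{theorem}[descent]\label{thm:descent}
Let $\mu:V\dashrightarrow W$ be of general type, with $W$ projective, and let $\Sigma\subseteq V(K)$ be integral. If $\mu(\Sigma)$ is Zariski dense and of bounded height, then it is essentially constant.
\end{theorem}

The main difficulty arises when the variation is not maximal. Then $W$ need not carry a family, and the points of $\Sigma$ may have unbounded height, so they need not move in any algebraic family. Moreover, $\mu$ may contract divisors, so the points of $\mu(\Sigma)$ need not be orbifold points of $(\overline W,\Delta)$. We deal with this by showing that the generic point of the closure of $\mu(\Sigma)$, in the space of sections, lifts to $V$ \emph{locally} at every place of $B^\circ$. This is enough to control the poles of pluricanonical forms.

\subsection{Relation to earlier results}
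In higher dimensions the conjecture is known for varieties with ample cotangent bundle and for hyperbolic fiber spaces satisfying a hyperbolic embedding condition, by Noguchi \cite{Nog81}, \cite{Nog85}. It is also known for subvarieties of abelian varieties \cite{Ray83}, \cite{Bui92}. For ramified covers of abelian varieties see Xie and Yuan \cite{XY23}.

Earlier work on base spaces mostly concerns maps from curves to a \emph{constant} base, or to the moduli stack. Boundedness of such maps is due to Parshin and Arakelov for families of curves. In higher dimensions it is due to Viehweg--Zuo \cite{VZ01} and Kov\'acs--Lieblich \cite{KL10}; see also Shentu \cite{She26}. Javanpeykar, Sun and Zuo \cite{JSZ20} proved finiteness of families with sufficiently many prescribed fibers.

Theorem~\ref{thm:height} is derived from the Arakelov inequality of \cite{VZ06} by standard arguments. Theorem~\ref{thm:descent} extends Maehara's rigidity theorem for dominant maps onto varieties of general type \cite{Mae83}, and the use of weak positivity in its proof is his idea. The problem caused by contracted divisors is discussed in \cite{BJR23}. For non-maximal variation, Theorem~\ref{thm:moduli} also relies on Taji's result \cite{Taj23} that the moduli quotient is of general type.

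We fix an isomorphism $\Kb\cong\bC$ when applying results about complex varieties to varieties over $\Kb$.

\section{Heights of varieties with good minimal models}

In this section we attach a height to the birational class of each fiber. We bound it from above in terms of bad reduction, and from below in terms of the moduli quotient.

\begin{setup}\label{setup:ws}
A projective morphism $g:\cX\to\cW$ with connected fibers is \emph{weakly semistable} if it is toroidal and equidimensional, its fibers are reduced and $\cW$ is smooth. By \cite[Thm.~0.3]{AK00}, every fiber space has a weakly semistable model after an alteration of the base. Such a morphism is flat and Gorenstein, and $\cX$ has canonical singularities \cite[Sect.~6]{AK00}. As the toric local models show, weak semistability is preserved by fiber powers, and by pulling back to a smooth curve whose image meets the open stratum of $\cW$.
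\end{setup}

\begin{definition}
Let $X$ be a smooth projective variety over $\Kb$ with $H^0(X,\omega_X^m)\neq0$. Choose a finite cover $C\to B$ and a weakly semistable morphism $g:\cX\to C$ whose geometric generic fiber is birational to $X$. We set
\[
\mathfrak h_m(X):=\mu_{\max}\big(g_*\omega^m_{\cX/C}\big)/[C:B],
\]
where $\mu_{\max}$ denotes the largest slope of a non-zero subsheaf.
\end{definition}

This number depends only on the birational class of $X$ over $\Kb$. Indeed, it is unchanged when $C$ is replaced by a finite cover, by flat base change and because Harder--Narasimhan filtrations commute with finite pullback. Any two models become birational over a common cover. As both have canonical singularities, their direct images then agree.

\begin{proposition}\label{prop:upper}
Let $C\to B$ be a finite cover and $C^\circ\subset C$ the complement of at least two points. Let $X$ be the geometric generic fiber of a smooth family of $n$-folds over $C^\circ$, with $H^0(X,\omega_X^m)\neq0$. Then
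\[
\mathfrak h_m(X)\leq\frac{nm}{2}\cdot\frac{-e(C^\circ)}{[C:B]}.
\]
\end{proposition}

\begin{proof}
Neither side changes when $C^\circ$ is replaced by a finite \'etale cover. Since there are at least two punctures, for every $N$ there is such a cover with ramification index $N$ at all of them. So we may assume that the family extends to a semistable one, $g:\cX\to C$. In this situation the inequality of Viehweg and Zuo \cite[Prop.~2.1]{VZ06} states that, for all $\nu\geq1$, every invertible subsheaf $\mathscr H\subseteq g_*\omega^\nu_{\cX/C}$ satisfies
\begin{equation}\label{eq:VZ}
\deg\mathscr H\leq\tfrac{n\nu}{2}\,\big(-e(C^\circ)\big).
\end{equation}

Let $\mathscr F\subseteq g_*\omega^m_{\cX/C}$ be the maximal destabilizing subsheaf, and let $\alpha$ be its slope. The bundle $\Sym^k\mathscr F$ is semistable of slope $k\alpha$. Hence $\Sym^k\mathscr F\otimes\mathscr H^{-1}$ is globally generated for any line bundle $\mathscr H$ of degree $\lfloor k\alpha\rfloor-2g(C)$. The multiplication map $\Sym^k\mathscr F\to g_*\omega^{km}_{\cX/C}$ is non-zero, so $\mathscr H$ embeds in its target. Apply \eqref{eq:VZ} with $\nu=km$, divide by $k$ and let $k\to\infty$.
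\end{proof}

\begin{proposition}\label{prop:lower}
In the setting of Theorem~\ref{thm:height}, assume that $\dim W>0$. There are positive integers $m,r$ and a proper closed subset $Z\subset V$ such that
\[
h_W(\mu(P))\leq\mathfrak h_m\big((U_P)^r\big)+O(1)\qquad\text{for all }P\in(V\setminus Z)(\Kb).
\]
\end{proposition}

\begin{proof}
The geometric generic fiber of $f$ is birationally defined over a finite extension of $K(W)$. After enlarging this extension we obtain a weakly semistable morphism $g:\cX\to\cW$ of complex projective varieties, a morphism $\pi:\cW\to B$ and a generically finite morphism $\cW_K\to W$. The generic fibers of $f$ and $g$ become birational over $\overline{K(V)}$. By the minimality of $L$, the family $g$ has maximal variation over each component of $\cW_{\Kb}$.

By Kawamata's theorem \cite[Thm.~1.1]{Kaw85}, maximal variation and the existence of a good minimal model imply that $\lambda:=\det g_*\omega^l_{\cX/\cW}$ is big on $\cW_K$ for some $l$. Let $r$ be the rank of this direct image, and let $g_r:\cX^r\to\cW$ be the $r$-th fiber power. Outside a subset of codimension two we have Viehweg's inclusion
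\[
\lambda\subseteq\big(g_*\omega^l_{\cX/\cW}\big)^{\otimes r}=(g_r)_*\omega^l_{\cX^r/\cW}.
\]
Since $g_r$ is flat and $\cX^r$ is normal, it extends to a non-zero section of $\omega^l_{\cX^r/\cW}\otimes g_r^*\lambda^{-1}$.

Let $A$ be a divisor on $\cW$ extending the pullback of the ample divisor that defines $h_W$. As $\lambda$ is big on $\cW_K$, there are $a>0$ and a divisor $G$ on $B$ such that $a\lambda-A+\pi^*G$ is linearly equivalent to an effective divisor. With $m=al$ we find
\begin{equation}\label{eq:eff}
mK_{\cX^r/\cW}-g_r^*(A-\pi^*G)\sim E\geq0.
\end{equation}

Now spread out the birational equivalence of generic fibers over a generically finite cover of $V$. This gives a proper closed subset $Z\subset V$ such that every $P\in(V\setminus Z)(\Kb)$ has a companion $Q\in\cW_K(\Kb)$ with the following properties:
\begin{itemize}
\item $Q$ lies over $\mu(P)$ and in the open stratum;
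\item $\cX_Q$ is birational to $U_P$;
\item $\cX^r_Q$ is not contained in the support of $E$.
\end{itemize}
Let $\gamma:C\to\cW$ be the curve defined by $Q$. The pullback $\cX^r_C\to C$ is weakly semistable. By \eqref{eq:eff}, the line bundle $\gamma^*\sO(A-\pi^*G)$ embeds in the direct image of $\omega^m_{\cX^r_C/C}$. Therefore
\[
\mathfrak h_m\big((U_P)^r\big)\geq\frac{\deg\gamma^*A}{[C:B]}-\deg G=h_W(\mu(P))+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
The function $\chi_V$ is bounded below, by the Riemann--Hurwitz formula, so we may assume that $\dim W>0$. Shrink $B^\circ$ until it has at least two punctures and $f$ extends to a smooth family over $\cV$. Then $(U_P)^r$ extends to a smooth family over $C_P^\circ$. The theorem follows from Propositions~\ref{prop:upper} and~\ref{prop:lower}.
\end{proof}

\section{Descent along maps of general type}

The purpose of this section is to prove Theorem~\ref{thm:descent}. We may assume that $v=\dim W>0$.

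\begin{notation}
A \emph{constant structure} on $W$ is a finitely generated field $F$ with $\bC\subseteq F\subseteq K(W)$ such that $K(W)$ is the fraction field of $F\otimes_{\bC}K$. Fix a non-constant $t\in K$. The derivation $d/dt$ of $K$ extends uniquely to a derivation $\delta_F$ of $K(W)$ vanishing on $F$, and $F=\ker\delta_F$. By Lie derivative, $\delta_F$ acts on rational pluricanonical forms of $W/K$.
\end{notation}

We are free to replace $K$ by a finite Galois extension $K'$. Indeed, suppose that $F\subset K'(W)$ is a constant structure with the required property. Each $\varphi\in F$ takes values in $\bC$ at a dense set of $K$-points of $W$, so it equals its Galois conjugates. Hence $F\subset K(W)$, and $F$ is a constant structure over $K$.

We may also replace $W$ by a birational model, since heights remain bounded after discarding the points in a proper closed subset. We can therefore work in the following situation.

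\begin{setup}\label{setup:descent}
The pair $(W,\Delta)$ is as in Definition~\ref{def:gt}. We fix a sufficiently divisible $m$ for which
\[
R:=H^0\big(W,m(K_W+\Delta)\big)
\]
defines a birational map. By semistable reduction \cite[Thm.~7.17]{KM98} there is a smooth projective model $\pi:\cW\to B$ such that every fiber $\cW_b$ is reduced and $\overline\Delta+\cW_b$ has snc support, where $\overline\Delta$ is the closure of $\Delta$.

Resolve the indeterminacy of $\mu$ by a projective morphism that is an isomorphism over the domain of $\mu$. By the valuative criterion, the points of $\Sigma$ in that domain lift to an integral set. So we may assume that $\mu$ is a morphism. After shrinking $B^\circ$ we have:
\begin{itemize}
\item a smooth model $\cV\to B^\circ$ with $\Sigma\subseteq\cV(B^\circ)$;
\item an extension $\mu:\cV\to\cW$ over $B$;
\item a basis $s_0,\dots,s_N$ of $R$ such that each $\mu^*s_i$ is a regular section of $(\Omega^v_{\cV/B^\circ})^{\otimes m}$.
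\end{itemize}

Since $\mu(\Sigma)$ has bounded height, it is a subset of a scheme of finite type $\mathrm{Sec}$ parametrizing sections of $\pi$. We call a smooth irreducible locally closed subvariety $T\subseteq\mathrm{Sec}$ \emph{relevant} if $\mu(\Sigma)\cap T$ is dense in $T$ and the evaluation map $\phi:T\times B\to\cW$ is dominant. For $s\in R$ the pullback $\phi^*s$ is then a rational section of $(\Omega^v_{T\times B/B})^{\otimes m}$, which is non-zero if $s$ is.
\end{setup}

\subsection{Local lifting}
The map $\phi$ need not lift to $\cV$, but it does so \'etale locally in codimension one.

\begin{proposition}\label{prop:poles}
Let $T$ be relevant, and let $E\subset T\times B^\circ$ be a prime divisor dominating $T$. Then no $\phi^*s_i$ has a pole along $E$.
\end{proposition}

\begin{proof}
Let $J_k(\cV)$ and $J_k(\cW)$ be the schemes of $k$-jets of sections over $B^\circ$. They are of finite type. Consider the morphism $T\times B^\circ\to J_k(\cW)$ sending $(\tau,b)$ to the $k$-jet at $b$ of the section $\tau$. Let $S_k$ be the preimage of the image of $J_k(\cV)$. It is constructible, and it contains $(\mu(\Sigma)\cap T)\times B^\circ$. As $E\to T$ is dominant and generically finite, the latter set meets $E$ in a dense subset. So the generic point of $E$ belongs to $S_k$ for every $k$.

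Let $(\sO,\mathfrak m)$ be the strict henselization of the local ring of $T\times B^\circ$ along $E$. Since $E$ dominates $T$, this is the henselization of the curve $B\times_{\bC}\overline{\bC(T)}$ at a closed point. The previous paragraph thus says that $\phi:\Spec\sO\to\cW$ lifts to $\cV$ modulo every power of $\mathfrak m$.

By Greenberg's theorem \cite{Gre66}, a scheme of finite type over an excellent henselian discrete valuation ring has a section if it has one modulo every power of the maximal ideal. Applying this to $\cV\times_{\cW}\Spec\sO$, we obtain a lift $\psi$ of $\phi$ to $\cV$ on an \'etale neighborhood of the generic point of $E$. On this neighborhood $\phi^*s_i=\psi^*(\mu^*s_i)$ is regular.
\end{proof}

\subsection{Existence and uniqueness of constant structures}

\begin{proposition}\label{prop:exist}
Let $T$ be relevant, and view $K(W)$ as a subfield of $\bC(T\times B)$ through $\phi$. Then there is a constant structure $F$ on $W$ such that $F\subseteq\bC(T)$ and $\delta_F(R)\subseteq R$.
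\end{proposition}

\begin{proof}
A prime divisor of $T\times B^\circ$ that does not dominate $T$ is pulled back from $T$. So by Proposition~\ref{prop:poles}, after shrinking $T$, the forms $\phi^*s$ with $s\in R$ are regular on $T\times_{\bC}K$. Let $(\overline T,D_T)$ be an snc compactification of $T$ and put
\[
M:=H^0\big(\overline T,\Omega^v_{\overline T}(\log D_T)^{\otimes m}\big),\qquad
\mathscr E:=\pi_*\sO_{\cW}\big(m(K_{\cW/B}+\overline\Delta)\big).
\]
The generic fiber of $\mathscr E$ is $R$.

We claim that $\phi^*$ defines an injection $\mathscr E\to M\otimes_{\bC}\sO_B$. Let $b\in B$, let $u$ be a local parameter at $b$ and let $s\in\mathscr E_b$. Then $s\wedge(du/u)^{m}$ is a pluricanonical form over a neighborhood of $b$, with at most logarithmic poles along the snc support of $\overline\Delta+\cW_b$. The rational map $\overline T\times B\dashrightarrow\cW$ is a morphism in codimension one, and logarithmic forms pull back to logarithmic forms. Hence $\phi^*s\wedge(du/u)^m$ has at most logarithmic poles along $D_T\times B$ and $\overline T\times\{b\}$. In other words, $\phi^*s$ is logarithmic along the former and regular along the latter. As it is regular on $T\times_{\bC}K$, it lies in $M\otimes\sO_{B,b}$. This proves the claim.

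Direct images of relative log-pluricanonical sheaves of log-canonical pairs are weakly positive \cite[Thm.~1.1]{Fuj17}, so $\mathscr E$ is nef. A subsheaf of non-negative degree of a trivial bundle on $B$ is a constant subbundle. Consequently
\[
R=R_0\otimes_{\bC}K,\qquad\text{where }R_0:=\{s\in R\mid\phi^*s\in M\}.
\]

Let $F$ be the field generated over $\bC$ by ratios of non-zero elements of $R_0$. It is contained in $\bC(T)$, so it is linearly disjoint from $K$. Together with $K$ it generates $K(W)$, because $R$ defines a birational map. Thus $F$ is a constant structure.

Finally, $\delta_F$ is the restriction of the derivation of $\bC(T\times B)$ that extends $d/dt$ and vanishes on $\bC(T)$. This derivation kills $M$. So $\delta_F$ kills $R_0$ and preserves $R$.
\end{proof}

\begin{lemma}\label{lem:unique}
There is at most one constant structure $F$ on $W$ with $\delta_F(R)\subseteq R$.
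\end{lemma}

\begin{proof}
Given two of them, $F$ and $F'$, the difference $\xi:=\delta_F-\delta_{F'}$ is a rational vector field on $W/K$ whose Lie derivative $\mathcal L_\xi$ preserves $R$. It suffices to show that $\xi=0$. For this we extend scalars to $\Kb$.

Let $W'\subseteq\mathbb P(R)$ be the birational image of $W$. Let $G\subseteq\GL(R)$ be the closed subgroup scheme of those $g$ which preserve $W'$ and whose induced automorphism $\overline g$ of $W'$ satisfies $\overline g^{\,*}s=gs$ for all $s\in R$. It acts faithfully on $W'$, and its Lie algebra contains $\mathcal L_\xi$.

If $\xi\neq0$, then $\mathcal L_\xi\neq0$ on $R$, so $G$ has positive dimension. It therefore contains a subgroup $H$ isomorphic to $\mathbb G_a$ or $\mathbb G_m$. By Rosenlicht's theorem, $W'$ is equivariantly birational to a product $H\times W''$. Let $z$ be the standard coordinate on $H$. As $R$ is an algebraic representation of $H$, each $s\in R$ is a finite sum
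\[
s=\sum_{j\in\mathbb Z}z^j(dz)^m\otimes\sigma_j,
\]
where the $\sigma_j$ are rational pluricanonical forms on $W''$.

Since $(W,\Delta)$ is log-canonical, $s$ has a pole of order at most $m$ along every divisor on every smooth birational model. At $z=0$ and $z=\infty$ this shows that only $j=-m$ can occur. Then all ratios of elements of $R$ are functions on $W''$, which contradicts the birationality of the map defined by $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Since $\mu(\Sigma)$ is dense in $W$, some component of its closure in $\mathrm{Sec}$ has a relevant open subset. By Proposition~\ref{prop:exist} and Lemma~\ref{lem:unique} there is a single constant structure $F=\bC(W_0)$ with $F\subseteq\bC(T)$ for \emph{every} relevant $T$.

Let $\Xi\subseteq\mu(\Sigma)$ be the set of points that are not sent into $W_0(\bC)$ by the birational map $W\dashrightarrow W_0\times_{\bC}K$. Suppose that $\Xi$ is dense in $W$. Then some component of its closure in $\mathrm{Sec}$ has a relevant open subset $T$. The inclusion $F\subseteq\bC(T)$ means that the composite $T\times B\dashrightarrow W_0$ factors through $T$. So all sections in a dense open subset of $T$ are sent into $W_0(\bC)$. This contradicts the density of $\Xi\cap T$ in $T$.
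\end{proof}

\section{Base spaces of smooth families over function fields}

\subsection{Proof of Theorem~\ref{thm:LV}}
We first extend the height inequality from $W$ to $V$, using Parshin's construction along the fibers of $\mu$.

\begin{proposition}\label{prop:full}
In the setting of Theorem~\ref{thm:LV}, let $h_V$ be an ample height on a compactification of $V$. There is $c>0$ such that $h_V(P)\leq c\,\chi_V(P)+O(1)$ for all $P\in V(\Kb)$ outside a proper closed subset.
\end{proposition}

\begin{proof}
Outside a proper closed subset, an ample height is bounded by a multiple of any big height plus a constant. So the case $\Var(f)=\dim V$ is Theorem~\ref{thm:height}.

Assume that $\Var(f)=\dim V-1$. A projective birational modification of $V$ preserves the log-Kodaira dimension, and it changes $\chi_V$ by a bounded function away from its center. So we may assume that $\mu$ is a morphism. By easy addition, its generic fiber $Y$ is a curve of log-general type.

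Some finite \'etale cover of $Y$ has a compactification of genus at least two. By Parshin's construction \cite{Par68}, a further connected finite \'etale cover carries a non-isotrivial smooth family of curves of genus at least two. Spreading out, we obtain an ample divisor $A\subset W$, a finite \'etale cover
\[
V'\longrightarrow V^\circ:=V\setminus\mu^{-1}(A)
\]
and a smooth family of curves $f'$ over $V'$ that varies along the general fiber of $V'\to W$. We regard $V'$ as a variety over a finite extension of $K$, while normalizing heights and $\chi$ over $K$. Let $\mu':V'\dashrightarrow W'$ be the moduli quotient of $f'$. The map $(\mu,\mu')$ is generically finite onto its image.

Take $P$ outside a suitable proper closed subset, and let $P'\in V'(\Kb)$ lie over it. Euler characteristics are multiplicative in \'etale covers. The number of places at which $\mu(P)$ meets $A$, divided by $[K(P):K]$, is at most $h_A(\mu(P))+O(1)$. Therefore
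\[
\chi_{V'}(P')=\chi_{V^\circ}(P)+O(1)\leq\chi_V(P)+h_A(\mu(P))+O(1).
\]
Apply Theorem~\ref{thm:height} first to $f$ and then to $f'$. It follows that both $h_W(\mu(P))$ and $h_{W'}(\mu'(P'))$ are bounded by a multiple of $\chi_V(P)$ plus a constant. Their sum is a big height on $V'$, which proves the proposition.
\end{proof}

Now let $\Sigma\subseteq V(K)$ be integral and dense. By Proposition~\ref{prop:full}, it has bounded height once we discard the points in a proper closed subset. Let $(\overline V,D)$ be an snc compactification of $V$. Since $K_{\overline V}+D$ is big, the inclusion $V\to\overline V$ is of general type, with $\Delta=D$. Theorem~\ref{thm:descent} shows that $\Sigma$ is essentially constant.\qed

\subsection{Proof of Theorem~\ref{thm:moduli}}
We need the following result. For maximal variation it is due to Popa--Schnell \cite{PS17} and Campana--P\u{a}un \cite{CP19}. The remaining case is established by Taji in the proof of \cite[Thm.~1.1]{Taj23}; see Subsection~4.2 of that paper.

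\begin{theorem}\label{thm:Taji}
Let $f:U\to V$ be a smooth family of complex varieties with good minimal models over a smooth base, with $\Var(f)>0$. Let $(\overline V,D)$ be an snc compactification of $V$. Then the orbifold base $(\overline W,\Delta)$ of a neat model of the moduli quotient $(\overline V,D)\dashrightarrow W$ has $K_{\overline W}+\Delta$ big.
\end{theorem}

Here the neat model is obtained by flattening and resolving, so that $(\overline W,\Delta)$ is snc and every divisor contracted by the fibration is exceptional over $\overline V$. The coefficient of a prime divisor in $\Delta$ is $1-1/e$, where $e$ is the smallest multiplicity of a non-boundary component of its pullback that dominates it. If there is no such component, the coefficient is $1$.

With these coefficients, sections of $m(K_{\overline W}+\Delta)$ pull back to forms that are regular in codimension one on $V$, and hence everywhere on $V$. Applying Theorem~\ref{thm:Taji} over $\Kb$, we see that the moduli quotient is of general type in the sense of Definition~\ref{def:gt}.

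Theorem~\ref{thm:moduli} is trivial if $\Var(f)=0$. Otherwise, by Theorem~\ref{thm:height}, there is a proper closed subset $Z\subset V$ such that $\mu(\Sigma\setminus Z)$ has bounded height. To account for the points of $\Sigma\cap Z$ as well, we check that $Z$ can be taken to lie over a proper closed subset of $W$.

Resolve $\mu$ to a morphism, and let $W^\circ\subseteq W$ be a dense open subset over which $\mu$ is smooth with geometrically connected fibers. We may shrink $W^\circ$ so that, for each $w\in W^\circ(\Kb)$, the subset $Z$ does not contain $V_w$ and the general members of the family over $V_w$ are all birational to one variety $X_w$. This is possible by the spreading out in the proof of Proposition~\ref{prop:lower}.

Birational equivalence specializes in smooth families of non-ruled varieties, by Matsusaka--Mumford \cite[Thm.~1]{MM64}. So $U_P$ is birational to $X_w$ for \emph{every} $P\in V_w(\Kb)$. Since $\mathfrak h_m$ is a birational invariant, the inequality of Proposition~\ref{prop:lower} holds at all points over $W^\circ$, and so does that of Theorem~\ref{thm:height}.

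Thus $\mu(\Sigma)\cap W^\circ$ is dense and has bounded height. Theorem~\ref{thm:descent}, applied to $\Sigma\cap\mu^{-1}(W^\circ)$, finishes the proof.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:strong}]
We use induction on the dimension of the Zariski closure of $\Sigma$, the case of dimension zero being clear. We may assume that this closure $Z$ is irreducible. It is then geometrically integral, since it has a dense set of $K$-points.

Let $\widetilde Z\to Z$ be a projective resolution. Outside a proper closed subset of $Z$, the points of $\Sigma$ lift to an integral subset of $\widetilde Z(K)$. The pullback of $f$ to $\widetilde Z$ has maximal variation, so its moduli quotient is birational. By Theorem~\ref{thm:moduli} there is a birational map $\rho:Z_0\times_{\bC}K\dashrightarrow Z$ such that $\Sigma\setminus\rho(Z_0(\bC))$ is not dense in $Z$. The induction hypothesis applies to this remaining set.
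\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jets}]
The assumption implies that $\Sigma=\cV(B^\circ)$ is dense in $V$. Suppose that $\Var(f)>0$. By Theorem~\ref{thm:moduli} there is $\varphi\in K(V)\setminus K$ that takes values in $\bC$ at all points of $\Sigma$ outside a proper closed subset $Z$.

Each $P\in\Sigma$ defines a section of $J_1(\cV)\to B^\circ$. This section either lies over the closure of $Z$ or satisfies $d\varphi=0$. The latter is a non-trivial equation on $J_1(\cV)$, because $d\varphi\neq0$ in $\Omega^1_{K(V)/K}$. So all these sections lie in the closure of a proper closed subset of the generic fiber of $J_1(\cV)$. This closure is flat over $B^\circ$ and therefore does not contain the fiber over $b$. This contradicts the assumption.
\end{proof}

\end{document}
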